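\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ho}{\mathrm{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Colored Morton-Franks-Williams inequalities]{Colored Morton-Franks-Williams inequalities and linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
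We strengthen Wu's colored Morton-Franks-Williams inequalities by a correction term, the optimum of an explicit integer program attached to the braid. For positive braids the new inequalities are equalities in every color, and the best bound over all colors is a rational number computable in polynomial time. For all links, we show that the limits in Wu's inequalities exist and are given by the colored HOMFLY-PT homology, as he conjectured. We also determine which sets of colors can make his inequalities sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{The colored Morton-Franks-Williams inequalities}

We normalize the HOMFLY-PT polynomial by
\[
x\mathsf{P}(L_-)-x^{-1}\mathsf{P}(L_+)=(q-q^{-1})\mathsf{P}(L_0),\qquad \mathsf{P}(\text{unknot})=\frac{x-x^{-1}}{q-q^{-1}}.
\]
Throughout, $B$ denotes a braid word $\sigma_{i_1}^{\ve_1}\cdots\sigma_{i_l}^{\ve_l}$ on $b\geq 2$ strands, and also its closure. Its writhe is $w$, and $\bar B$ is the word with all signs reversed. The inequality of Morton \cite{Mo} and Franks and Williams \cite{FW} confines the $x$-degrees of $\mathsf{P}(B)$ to $[w-b,w+b]$.

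Write $B^{(m)}$ for $B$ with every component colored by the $m$-th exterior power. Let $H_N(B^{(m)})$ be its $\mathfrak{sl}(N)$ homology \cite{Wu-color}, $H(B^{(m)})$ its HOMFLY-PT homology \cite{WW} and $\mathsf{P}(B^{(m)})$ its HOMFLY-PT polynomial. All are unreduced, and homology is taken over $\C$. Put
\begin{align*}
\mu^-_{m,N}&=\min\deg_q H_N(B^{(m)}), & \alpha^-_m&=\min\deg_x H(B^{(m)}),\\
\mu^+_{m,N}&=\max\deg_q H_N(B^{(m)}), & \alpha^+_m&=\max\deg_x H(B^{(m)}).
\end{align*}
Wu \cite[Proposition 1.1]{Wu-MFW} proved that, for $N>m$,
\begin{equation}\label{eq-Wu-finite}
\begin{aligned}
\mu^-_{m,N}&\geq (w-b)m(N-m)+m(w-ml),\\
\mu^+_{m,N}&\leq (w+b)m(N-m)+m(w+ml).
\end{aligned}
\end{equation}
His main theorem follows: along any sequence with $m/N\to0$,
\begin{equation}\label{eq-Wu-limit}
w-b\leq\liminf\frac{\mu^-_{m,N}}{m(N-m)}\leq\limsup\frac{\mu^+_{m,N}}{m(N-m)}\leq w+b.
\end{equation}
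He conjectured that for fixed $m$ the two quotients converge to $\alpha^\pm_m/m$. He also asked for a criterion for sharpness, and how \eqref{eq-Wu-limit} compares with the bounds obtained from cables as in \cite{MS}.

Since then, van der Veen \cite{Veen} has bounded the degrees of the colored polynomial in terms of an arbitrary diagram. Wedrich \cite{We} has shown that, for a knot and a fixed color, the reduced $\mathfrak{sl}(N)$ homology is a regrading of the reduced HOMFLY-PT homology when $N$ is large. This gives the analogue of the conjecture for the reduced homology of knots.

\subsection{The strengthened inequalities}

Our correction term is defined as follows.

\begin{definition}\label{def-flow}
An \emph{$m$-flow} on $B$ is a sequence $A^0=mI,A^1,\dots,A^l$ of $b\times b$ matrices with non-negative integer entries and all row sums $m$, subject to two conditions. For each $\tau$, write $i=i_\tau$, $A^{\tau-1}=(a_{jk})$ and $A^\tau=(a'_{jk})$. Then:
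\begin{enumerate}[(i)]
\item $A^{\tau-1}$ and $A^\tau$ agree outside rows $i$ and $i+1$, and the sum of these two rows is the same in both;
\item $\ve_\tau\sum_{j\geq k}(a'_{ij}-a_{i+1,j})\geq0$ for $k=1,\dots,b$.
\end{enumerate}
For a square matrix $A=(a_{ij})$, set
\[
\rho(A)=\sum_i\max\Big\{\sum_{j>i}a_{ij},\ \sum_{j>i}a_{ji}\Big\}.
\]
Let $\delta_m(B)$ be the minimum of $\rho(A^l)$ over all $m$-flows. Let $\delta(B)$ be the same minimum for $m=1$ with non-negative real entries allowed.
\end{definition}

Think of row $i$ as a multiset of $m$ labels from $\{1,\dots,b\}$, carried by the strand in position $i$. At a crossing, call the strand going from position $i+1$ to position $i$ the \emph{leftward} strand. The two strands may trade labels. By (ii), the labels of the leftward strand can only rise at a positive crossing and only fall at a negative one. For example, no trade is possible for $B=\sigma_1$ on two strands, so $\delta_m(\sigma_1)=m$.

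The number $\delta(B)$ is the optimum of a linear program with coefficients $0,\pm1$, and $\delta_m(B)/m$ is the optimum over the points with coordinates in $\frac1m\zed$. So $\delta_m(B)\geq m\delta(B)$, with equality for all multiples of some $m_0$.

\begin{proposition}\label{prop-finite}
For every $B$ and all $N>m$,
\begin{equation}\label{eq-error}
\big|\mu^\pm_{m,N}-(N-m)\alpha^\pm_m\big|\leq 3b(l+b)m^2.
\end{equation}
For $N\geq mb$,
\begin{equation}\label{eq-finite}
\begin{aligned}
\mu^-_{m,N}&\geq (w-b)m(N-m)+m(w-ml)+2(N-mb)\,\delta_m(\bar B),\\
\mu^+_{m,N}&\leq (w+b)m(N-m)+m(w+ml)-2(N-mb)\,\delta_m(B).
\end{aligned}
\end{equation}
\end{proposition}

Our main result is the corresponding improvement of \eqref{eq-Wu-limit}.

\begin{theorem}\label{thm-main}
Let $B$ be any closed braid.
\begin{enumerate}[(1)]
\item For each $m$, we have $\lim_{N\to\infty}\frac{\mu^\pm_{m,N}}{m(N-m)}=\frac{\alpha^\pm_m}{m}$, and
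\begin{equation}\label{eq-main}
w-b+\frac{2\delta_m(\bar B)}{m}\leq\frac{\alpha^-_m}{m}\leq\frac{\alpha^+_m}{m}\leq w+b-\frac{2\delta_m(B)}{m}.
\end{equation}
\item Set $\alpha^-=\inf_m\alpha^-_m/m$ and $\alpha^+=\sup_m\alpha^+_m/m$. Along any sequence with $m\to\infty$ and $m/N\to0$, we have $\lim\frac{\mu^\pm_{m,N}}{m(N-m)}=\alpha^\pm$, and
\begin{equation}\label{eq-main-stable}
w-b+2\delta(\bar B)\leq\alpha^-\leq\alpha^+\leq w+b-2\delta(B).
\end{equation}
\item If $B$ is positive or negative, then the outer inequalities in \eqref{eq-main} and \eqref{eq-main-stable} are equalities, and $\alpha_m^\pm$ are also the extreme $x$-degrees of $\mathsf{P}(B^{(m)})$.
\end{enumerate}
\end{theorem}

Equality at the upper end also holds for many braids with crossings of both signs.

\begin{proposition}\label{prop-generic}
Fix a positive word and $r$ of its letters. For $\mathbf f\in\zed^r$, let $B(\mathbf f)$ be obtained by raising these letters to the powers $f_1,\dots,f_r$. For each $m$, the last inequality in \eqref{eq-main} is an equality for $B(\mathbf f)$ whenever $\mathbf f$ lies outside a finite union of affine hyperplanes.
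\end{proposition}

The color $m$ bounds the braid index from below by
\[
\mathsf b_m(B)=\frac{\alpha^+_m-\alpha^-_m}{2m}.
\]
Let $B_{[m]}$ be the word on $mb$ strands obtained by replacing each strand of $B$ by $m$ parallel ones. The next corollary answers both of Wu's questions for positive braids.

\begin{corollary}\label{cor-positive}
Let $B$ be a positive braid.
\begin{enumerate}[(1)]
\item $\mathsf b_m(B)=b-\delta_m(B)/m$. So $\mathsf b_m(B)=b$ if and only if some $m$-flow ends at $mI$.
\item $\sup_m\mathsf b_m(B)=b-\delta(B)$. This number is rational, is attained, and can be computed in time polynomial in $l+b$.
\item Cabling gives nothing better. If $B'=B_{[m]}\gamma$, where $\gamma$ is any word in the $\sigma_p^{\pm1}$ with $m\nmid p$, then $\mathsf b_k(B')/m\leq\mathsf b_{mk}(B)$ for all $k$.
\end{enumerate}
\end{corollary}

For $m=1$, sharpness for positive braids was characterized by Gonz\'alez-Meneses and Manch\'on \cite{GM}. The sharpness of the related Thurston-Bennequin bounds is governed by rulings \cite{Ru} and, in higher colors, by representations of the Legendrian DGA \cite{LR}. Flows are close to the states of Jaeger's model \cite{Ja}, and the same labels and trades appear in the state sum of Xiao and Gong \cite[Section 3]{XG} for the colored polynomial. The key to our proof is that $\rho$ is the least rank of $g-1$ on a Bruhat cell. This was suggested by Trinh's work \cite{Tr}, which describes the uncolored homology of a positive braid by a variety over the unipotent matrices, with one extreme degree coming from the fiber over $g=1$.

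\subsection{The sharp colors}

Let $\Sigma(B)=\{m\mid\mathsf b_m(B)=b\}$ be the set of colors for which both ends of \eqref{eq-Wu-limit} are sharp.

\begin{theorem}\label{thm-colors}
For every closed braid $B$, the set $\Sigma(B)$ is closed under addition. Conversely, every non-empty set of positive integers closed under addition is $\Sigma(B)$ for some positive braid $B$ whose closure is a knot.
\end{theorem}

\begin{corollary}\label{cor-colors}
For any $k\geq2$ and $D>0$, there is a positive braid knot whose braid index equals $\mathsf b_k$ and exceeds $\mathsf b_m+D$ for every $m<k$.
\end{corollary}

So each color gives information that the smaller colors do not. It is known that $\mathsf b_2>\mathsf b_1$ for $9_{42}$ and $10_{132}$; see \cite[Theorem 1.4]{XG} and the references there. Sivek \cite{Si} found a similar phenomenon for ungraded representations of dimensions $1$ and $2$.

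\subsection{Open problems and remarks}

We do not have an exact formula for all links. Equality in \eqref{eq-main} can fail for a particular word: $\sigma_1\sigma_1\sigma_1^{-1}$ closes to the unknot but has $\delta_m=0$.

\begin{question}
Given a link and a color, is there always a braid word for which the last inequality in \eqref{eq-main} is an equality? Are $\alpha^\pm$ always rational?
\end{question}

\begin{remark}\label{rem-trefoil}
The order $m^2$ in \eqref{eq-error} is optimal, and the hypothesis $m/N\to0$ cannot be dropped. For $N\geq2m$, the tensor square of $\bigwedge^m\C^N$ has $m+1$ irreducible summands $V_0,\dots,V_m$. The braiding acts on $V_k$ by $\pm q^{k(k+1)-m}$ (see \cite{LZ}), and the quantum dimension of $V_k$ has degree $2m(N-m)-2k^2$. For $B=\sigma_1^3$ the framing factor is $\pm q^{3m(N+1-m)}$, so $V_k$ contributes a term of degree $5m(N-m)+k^2+3k$ to the Euler characteristic. Hence $\mu^+_{m,N}\geq5m(N-m)+m^2+3m$, while $\alpha_m^+=5m$.
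\end{remark}

\subsection{Organization of this paper}

Section \ref{sec-review} collects the known facts about link homology that we use. Section \ref{sec-limits} proves the estimates that give the existence of the limits. The strengthened inequalities and the cases of equality are proved in Section \ref{sec-inequalities}, and Theorem \ref{thm-colors} in Section \ref{sec-colors}.

\section{Colored Link Homologies and Soergel Bimodules}\label{sec-review}

\subsection{The homologies}

Let $n=mb$ and $R=\C[X_1,\dots,X_n]$ with $\deg X_i=2$. Let $S=\C[e_1,\dots,e_n]$ be the subring of symmetric polynomials, and $S_+$ the ideal of $S$ generated by the $e_j$. On an $R$-bimodule we write $X_i$ and $Y_i$ for the left and right actions of $X_i$. Tensor products over $R$ are written as products.

For a simple reflection $s=s_p\in\Sn_n$, let $M_s=R\otimes_{R^s}R$. A \emph{Soergel bimodule} is a summand of a finite sum of shifted products of the $M_s$. The two actions of $S$ on it agree. The Rouquier complexes
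\[
T_s=[M_s\xrightarrow{1\mapsto1}R],\qquad T_s^{-1}=[R\xrightarrow{1\mapsto X_p-Y_{p+1}}M_s]
\]
are mutually inverse and satisfy the braid relations up to homotopy \cite{Ro}. We suppress their usual grading shifts. A braid $\beta$ thus has a complex $T(\beta)$. Let $W=(\Sn_m)^b\subset\Sn_n$ and $M_W=R\otimes_{R^W}R$. This is a summand of a product of bimodules $M_s$ with $s\in W$. Define
\[
C_m=T(B_{[m]})\,M_W.
\]

The Hochschild homology $\HH_k(M)$ of a Soergel bimodule is the homology in exterior degree $k$ of $M\otimes\bigwedge(\theta_1,\dots,\theta_n)$ with respect to $d_0=\sum(X_i-Y_i)\partial/\partial\theta_i$. Its \emph{internal degree} is the degree of the coefficient in $M$. We apply $\HH_k$ to complexes term by term. Choose homogeneous polynomials $f_i$ with
\begin{equation}\label{eq-potential}
\sum_i(X_i^{N+1}-Y_i^{N+1})=\sum_if_i\cdot(X_i-Y_i).
\end{equation}
Multiplication by $\sum f_i\theta_i$ induces a differential $d_N:\HH_k(M)\to\HH_{k+1}(M)$ of internal degree $2N$, natural in $M$. It does not depend on the $f_i$, since two choices differ by a boundary in the Koszul complex of the regular sequence $X_i-Y_i$ in $\C[X,Y]$.

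\begin{theorem}[\cite{Kh,Ra,WW,We,Wu-color}]\label{thm-known}
Let $M$ and $M'$ be Soergel bimodules.
\begin{enumerate}[(1)]
\item $\HH_k(M)$ is a finitely generated free $R$-module, and there is a natural isomorphism of vector spaces $\HH_k(MM')\cong\HH_k(M'M)$.
\item The homology of $(\HH_*(M),d_N)$ is concentrated in $k=n$.
\item The homology of $\HH_k(C_m)$ is a sum of $(m!)^b$ copies of the part of $H(B^{(m)})$ of $x$-degree $a=m(w+b)-2k$.
\item Taking the homology of $\HH_*(C_m)$, first for $d_N$ and then for the differential of $C_m$, gives $H_N(B^{(m)})$ with graded multiplicity $([m]!)^b$. After a shift of the internal degree $j$ that does not depend on $N$, the quantum degree is $Na+j$.
\end{enumerate}
\end{theorem}

Here $[m]!$ is the balanced quantum factorial, whose extreme degrees are $\pm\binom m2$. For (1), (2) and the case $m=1$, see \cite{Kh} and \cite[Sections 4 and 5]{Ra}; the colored theory is treated in \cite[Section 3]{We}. The complex $C_m$ belongs to the uncolored cable in which each group of $m$ strands is merged and split once. Sliding the splits around the closed braid and removing the resulting digons leaves $([m]!)^b$ copies of $B^{(m)}$. These two moves are valid in both theories \cite{HRW,Wu-color}, which gives (3) and (4) in the form stated.

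\subsection{The polynomial}

Put $t=-q$ and $z=t-t^{-1}$. The Hecke algebra of $\Sn_n$ has a basis $h_u$, $u\in\Sn_n$, with
\begin{equation}\label{eq-Hecke}
h_uh_{s_p}=\begin{cases}h_{us_p}&\text{if }u(p)<u(p+1),\\ h_{us_p}+zh_u&\text{if }u(p)>u(p+1).\end{cases}
\end{equation}
Let $h(\beta)$ be the image of a braid $\beta$ under $\sigma_p\mapsto h_{s_p}$. The Ocneanu trace satisfies $\mathsf P(\beta)=x^{w(\beta)}\tr h(\beta)$. Let $\ell$ be the length function and $\pi=\sum_{v\in W}t^{\ell(v)}h_v$. Then $\pi$ commutes with the images of cabled braids, and $\pi^2=\big(\sum_{v\in W} t^{2\ell(v)}\big)\pi$. By \cite{LZ}, up to a non-zero factor in $\mathbb Q(q)$,
\begin{equation}\label{eq-colored-poly}
\mathsf P(B^{(m)})=x^{mw}\tr\big(\pi\,h(B_{[m]})\,\pi\big).
\end{equation}
This is the graded Euler characteristic of $H(B^{(m)})$, so its $x$-degrees lie in $[\alpha^-_m,\alpha^+_m]$.

\section{Dependence on the Rank and the Color}\label{sec-limits}

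\subsection{Dependence on $N$}

We write $\Ho(D)$ for the total homology of a complex $D$.

\begin{lemma}\label{lem-Nakayama}
Let $D$ be a bounded complex of finitely generated graded free $S$-modules and $\bar D=D/S_+D$. Then $\Ho(D)=0$ if and only if $\Ho(\bar D)=0$. If they are non-zero, they have the same minimal degree. If moreover $\Ho(D)$ is finite dimensional, then $\max\deg\Ho(\bar D)=\max\deg\Ho(D)+n(n+1)$.
\end{lemma}

\begin{proof}
Let $D_j=D/(e_1,\dots,e_j)D$. The action of $e_j$ on $\Ho(D_{j-1})$ gives an exact sequence
\[
0\to\operatorname{coker}e_j\to\Ho(D_j)\to(\ker e_j)\{q^{2j}\}\to0.
\]
The lowest degree part of $\Ho(D_{j-1})$ survives in the cokernel. The highest degree part, if there is one, lies in the kernel. So each step preserves the minimal degree and raises the maximal degree by $2j$.
\end{proof}

\begin{proposition}\label{prop-rank}
Let $\kappa=b(b+1)m^2$. For $N\geq n=mb$,
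\begin{align*}
\mu^-_{m,n}&\leq\mu^-_{m,N}-(N-n)\alpha^-_m\leq\mu^+_{m,n}+\kappa,\\
\mu^-_{m,n}-\kappa&\leq\mu^+_{m,N}-(N-n)\alpha^+_m\leq\mu^+_{m,n}.
\end{align*}
\end{proposition}

\begin{proof}
Since $N+1>n$, the power sum $\sum X_i^{N+1}$ is a polynomial in $e_1,\dots,e_n$ without constant or linear terms. So the left side of \eqref{eq-potential} equals $\sum_jU_j\cdot(e_j(X)-e_j(Y))$, where each $U_j$ is a polynomial in the $e_i(X)$ and $e_i(Y)$ without constant term. Write $e_j(X)-e_j(Y)=\sum_ic_{ij}(X_i-Y_i)$, and take $f_i=\sum_jU_jc_{ij}$. On a Soergel bimodule $M$, multiplication by $\sum_ic_{ij}\theta_i$ anticommutes with $d_0$, and $U_j$ acts as an element of $S_+$. Therefore
\begin{equation}\label{eq-dN}
d_N\HH_*(M)\subset S_+\HH_*(M).
\end{equation}

Let $D$ be the total complex of $\HH_*(C_m)$ with its two differentials, graded by $Na+j$. By Theorem \ref{thm-known}, Lemma \ref{lem-Nakayama} applies to $D$, and $\Ho(D)$ is $H_N(B^{(m)})$ with multiplicity $([m]!)^b$. By \eqref{eq-dN}, $\bar D$ is the direct sum of the complexes $\HH_k(C_m)/S_+\HH_k(C_m)$, which do not depend on $N$. Let $\Pi$ be the finite set of bidegrees $(a,j)$ that occur in $\Ho(\bar D)$. Lemma \ref{lem-Nakayama} for each $\HH_k(C_m)$ shows that the extreme values of $a$ on $\Pi$ are $\alpha^\pm_m$. The same lemma for $D$ gives
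\[
\mu^-_{m,N}=\min_\Pi(Na+j)+b\tbinom m2,\qquad\mu^+_{m,N}=\max_\Pi(Na+j)-b\tbinom m2-n(n+1).
\]
Now $Na+j=(N-n)a+(na+j)$. So both $\min_\Pi(Na+j)-(N-n)\alpha^-_m$ and $\max_\Pi(Na+j)-(N-n)\alpha^+_m$ lie between $\min_\Pi(na+j)$ and $\max_\Pi(na+j)$. Since $2b\binom m2+n(n+1)=\kappa$, the proposition follows.
\end{proof}

\subsection{Dependence on $m$}

We split a color by separating the values of the variables. This idea comes from the deformations studied in \cite{RW,We}. We apply it directly to bimodules in order to keep the $x$-grading.

\begin{proposition}\label{prop-additive}
For all $m$ and $m'$, we have $\alpha^+_{m+m'}\geq\alpha^+_m+\alpha^+_{m'}$ and $\alpha^-_{m+m'}\leq\alpha^-_m+\alpha^-_{m'}$.
\end{proposition}

\begin{proof}
Here $R$, $S$ and $W$ refer to the color $m+m'$. Let $O$ be the set of points with $mb$ coordinates equal to $0$ and $m'b$ coordinates equal to $1$. Let $\hat S$ be the completion of $S$ at this orbit. Then $R\otimes_S\hat S$ is the product of the completions $\hat R_o$, $o\in O$. For a Soergel bimodule $M$ we get $M\otimes_S\hat S=\bigoplus_{o,o'}M_{oo'}$, and tensor products are computed by matrix multiplication. Identify each $\hat R_o$ with
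\[
Q=\C[[\xi_1,\dots,\xi_{mb},\eta_1,\dots,\eta_{m'b}]]
\]
by sending the $j$-th variable $X_i$ with $o_i=0$ to $\xi_j$, and the $j$-th one with $o_i=1$ to $1+\eta_j$.

Consider row $o$ of $T_s^{\pm1}$, where $s=s_p$. If $o_p=o_{p+1}$, its only non-zero entry is at $(o,o)$. This entry is the completed Rouquier complex for two adjacent $\xi$'s or two adjacent $\eta$'s. If $o_p\neq o_{p+1}$, row $o$ of $M_s$ has the identity bimodule $Q$ at $(o,o)$ and at $(o,so)$. The differential of $T_s^{\pm1}$ is an isomorphism at $(o,o)$, because $X_p-X_{p+1}$ is a unit there. So, up to homotopy and homological shift, the row consists of $Q$ at $(o,so)$.

Take $o=(0^m1^{m'})^b$, which is fixed by the permutation of $B_{[m+m']}$. The strands marked $0$ form $B_{[m]}$ and those marked $1$ form $B_{[m']}$. So row $o$ of $T(B_{[m+m']})$ reduces to the completion of $T(B_{[m]})\otimes_\C T(B_{[m']})$, placed at $(o,o)$. The $(o,o)$ entry of $M_W$ is $Q\otimes_{Q^{W_o}}Q$, where $W_o=(\Sn_m)^b\times(\Sn_{m'})^b$ is the stabilizer of $o$ in $W$. Hence the $(o,o)$ entry of $C_{m+m'}$ is, up to homotopy and homological shift, the completion of $C_m\otimes_\C C_{m'}$ at the origin.

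Completion is exact, and the Koszul complex defining $\HH$ splits into its entries. By the K\"unneth formula, $\Ho(\HH_{k+k'}(C_{m+m'}))\otimes_S\hat S$ therefore has the completion of
\[
\Ho(\HH_k(C_m))\otimes_\C\Ho(\HH_{k'}(C_{m'}))
\]
as a direct summand. A non-zero finitely generated graded module has non-zero completion at the origin. By Theorem \ref{thm-known}(3), the sum of an $x$-degree of $H(B^{(m)})$ and one of $H(B^{(m')})$ is an $x$-degree of $H(B^{(m+m')})$.
\end{proof}

\section{Proof of the Strengthened Inequalities}\label{sec-inequalities}

\subsection{Ranks on Bruhat cells}

For $u\in\Sn_n$, let $A(u)=(a_{ij})$ be the $b\times b$ matrix with
\[
a_{ij}=\#\{p\mid\lceil p/m\rceil=i,\ \lceil u(p)/m\rceil=j\}.
\]
It depends only on $WuW$, and its row and column sums are $m$. Let $u$ act on the standard basis of $\C^n$ by $u\mathbf e_p=\mathbf e_{u(p)}$. Let $E_i$ be the span of $\mathbf e_1,\dots,\mathbf e_{im}$, and $P_m\subset GL_n(\C)$ the stabilizer of the flag $(E_i)$.

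\begin{lemma}\label{lem-rank}
$\min\{\rank(g-1)\mid g\in P_muP_m\}=\rho(A(u))$.
\end{lemma}

\begin{proof}
Put $F_i=uE_i$. Up to conjugation, $g$ ranges over $uP_m$, the set of $g$ with $gE_i=F_i$ for all $i$. The images of $E_i\cap F_i$ in $F_i/F_{i-1}$ and in $E_i/E_{i-1}$ have dimensions $\sum_{j\leq i}a_{ij}$ and $\sum_{j\leq i}a_{ji}$. Let $k_i$ be the smaller of the two. Then $n-\sum k_i=\rho(A(u))$.

If $K=\ker(g-1)$, then $K\cap E_i=K\cap F_i$. Call this space $K_i$. The quotient $K_i/K_{i-1}$ embeds in both images, so $\dim K\leq\sum k_i$.

Conversely, a generic subspace $U_i\subset E_i\cap F_i$ of dimension $k_i$ meets $E_{i-1}$ and $F_{i-1}$ trivially. Write $E_i=E_{i-1}\oplus U_i\oplus V_i$ and $F_i=F_{i-1}\oplus U_i\oplus V_i'$. Let $g$ be the identity on each $U_i$ and map each $V_i$ isomorphically to $V_i'$. Then $g\in uP_m$ and $\dim\ker(g-1)\geq\sum k_i$.
\end{proof}

Let $G_u=P_1uP_1$ be the Bruhat cell of $u$, and $\rho(u)$ the least rank of $g-1$ on $G_u$. The lemma for blocks of size $1$ gives
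\begin{equation}\label{eq-rho-u}
\rho(u)=\#\{p\mid u(p)>p\text{ or }u^{-1}(p)>p\}.
\end{equation}
Since $P_muP_m$ is the union of the $G_{u'}$ with $u'\in WuW$, we also have
\begin{equation}\label{eq-rho-min}
\rho(A(u))=\min_{u'\in WuW}\rho(u').
\end{equation}

\subsection{Permutation braids}

For a bounded complex $C$ of Soergel bimodules, set
\[
\nu(C)=\inf\{k\mid\Ho(\HH_k(C))\neq0\}.
\]
By Theorem \ref{thm-known}(1), $\nu(CC')=\nu(C'C)$. Angle brackets around a family of complexes denote its closure under homotopy equivalences, shifts, cones and summands. A lower bound for $\nu$ on a family holds on its closure.

Let $T_u$ be the complex of the positive braid given by a reduced word for $u$. Each of $T_s$, $T_s^{-1}$ and $M_s$ generates the same closure together with $R$. Also $T_uT_s\simeq T_{us}$ if $\ell(us)>\ell(u)$, and $T_uT_s^{-1}\simeq T_{us}$ otherwise. In both cases it follows that
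\begin{equation}\label{eq-hull}
T_uT_s,\quad T_uT_s^{-1},\quad T_uM_s\ \in\ \langle T_u,T_{us}\rangle.
\end{equation}

\begin{lemma}\label{lem-permutation}
For every $u\in\Sn_n$, we have $\nu(T_u)\geq\rho(u)$ and
\[
\tr h_u=\sum_{r=\rho(u)}^{n-1}c_{u,r}(z)\,x^{-r}\Big(\frac{x^{-1}-x}{z}\Big)^{n-r},
\]
where the $c_{u,r}$ are polynomials with non-negative coefficients and $c_{u,\rho(u)}\neq0$.
\end{lemma}

\begin{proof}
We induct on $\ell(u)$. Call the passage between $sv$ and $vs$ a cyclic shift if both have length $\ell(v)+1$. It preserves $\nu$ and the trace. It also preserves $\rho$, because $G_{sv}=G_sG_v$ and $G_{vs}=G_vG_s$ meet the same conjugacy classes.

By Geck and Pfeiffer \cite[Theorem 3.2.9]{GP}, $u$ can be taken to an element of minimal length in its conjugacy class by conjugations by simple reflections, none of which increases the length. A non-trivial such conjugation that preserves the length is a cyclic shift. The elements of minimal length are products of distinct simple reflections. So, after cyclic shifts, one of two cases occurs.

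\emph{Case 1: $u$ is a product of $r$ distinct simple reflections.} The permutation $u$ has $n-r$ cycles, so $\rho(u)\leq\rank(u-1)=r$. If $s_p$ occurs in $u$, then $s_{p-1}$ is absent on at least one side of it, and so $u(p)>p$ or $u^{-1}(p)>p$. Thus $\rho(u)=r$ by \eqref{eq-rho-u}. The braid closes to the unlink with $n-r$ components, which gives the formula for the trace. The homology of this unlink has $x$-degrees at most $n-r$, while $\HH_k(T_u)$ has $x$-degree $r+n-2k$. So $\nu(T_u)\geq r$.

\emph{Case 2: $u=svs$ with $\ell(u)=\ell(v)+2$.} The cell $G_u=G_sG_{vs}$ meets the same conjugacy classes as $G_{vs}G_s=G_{vs}\cup G_v$. Hence $\rho(u)=\min\{\rho(vs),\rho(v)\}$. By \eqref{eq-hull} and \eqref{eq-Hecke},
\[
\nu(T_u)=\nu(T_{vs}T_s)\geq\min\{\nu(T_{vs}),\nu(T_v)\},\qquad\tr h_u=\tr h_v+z\tr h_{vs}.
\]
The induction hypothesis for $v$ and $vs$ finishes the proof.
\end{proof}

\subsection{Flows and cables}

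Start with $u=1\in\Sn_n$ and read the word $B_{[m]}$. At a letter $\sigma_p^\ve$, we may always replace $u$ by $us_p$. If $\ve(u(p)-u(p+1))>0$, we may instead keep $u$. Let $\mathcal R$ be the set of possible final values of $u$.

\begin{lemma}\label{lem-flows}
The matrices $A(u)$ with $u\in\mathcal R$ are exactly the final matrices of the $m$-flows on $B$.
\end{lemma}

\begin{proof}
Let the strand of $B_{[m]}$ in position $p$ carry the number $u(p)$, whose label is $\lceil u(p)/m\rceil$. When $u$ is replaced by $us_p$, both strands keep their numbers. When $u$ is kept, they trade numbers. A trade is allowed exactly when it raises the number of the leftward strand at a positive crossing, or lowers it at a negative one. In the cable of a crossing of $B$, each of $m$ leftward strands crosses each of the other $m$ strands once. So the matrices $A(u)$ between the cabled crossings form an $m$-flow.

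Conversely, consider one step of an $m$-flow at a positive crossing $\sigma_i$, and any $u$ representing the matrix before the step. Write the vector $(a'_{ij}-a_{i+1,j})_j$ as $d^+-d^-$, where $d^\pm$ are non-negative with disjoint supports. As multisets of labels, $d^+$ is contained in row $i$ and $d^-$ in row $i+1$, and they have the same size. By condition (ii) and disjointness, the $k$-th largest label of $d^+$ is strictly greater than the $k$-th largest label of $d^-$, for every $k$. Choose disjoint pairs of strands carrying these pairs of labels. Let each pair trade where it crosses, and make no other trades. This realizes the step. For a negative crossing, reverse the inequalities.
\end{proof}

\begin{proposition}\label{prop-vanishing}
Let $Z$ be a summand of a product of factors $T_s^{\pm1}$ and $M_s$ with $s\in W$. If $\Ho(\HH_k(T(B_{[m]})Z))\neq0$, then $\delta_m(B)\leq k\leq n-\delta_m(\bar B)$.
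\end{proposition}

\begin{proof}
If keeping $u$ at $\sigma_p^\ve$ is not allowed, then $T_uT_{s_p}^\ve\simeq T_{us_p}$. Together with \eqref{eq-hull}, this shows by induction along the word that $T(B_{[m]})\in\langle T_u\mid u\in\mathcal R\rangle$. By \eqref{eq-hull} again, $T(B_{[m]})Z\in\langle T_{uv}\mid u\in\mathcal R,\ v\in W\rangle$. Lemma \ref{lem-permutation}, equation \eqref{eq-rho-min} and Lemma \ref{lem-flows} give
\[
\nu(T_{uv})\geq\rho(uv)\geq\rho(A(u))\geq\delta_m(B).
\]
This is the lower bound.

For the upper bound, interchange $T_s$ with $T_s^{-1}$ throughout, and replace $\nu(C)$ by $\bar\nu(C)=\inf\{n-k\mid\Ho(\HH_k(C))\neq0\}$. The formal properties of $\nu$ and \eqref{eq-hull} are unchanged, and $B$ is replaced by $\bar B$. Only Case 1 of Lemma \ref{lem-permutation} needs checking. There the braid is now negative, so $\HH_k$ has $x$-degree $-r+n-2k$. The unlink has $x$-degrees at least $r-n$, so $n-k\geq r$, as required.
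\end{proof}

\subsection{Proofs of Proposition \ref{prop-finite} and Theorem \ref{thm-main}}

Proposition \ref{prop-vanishing} with $Z=M_W$, combined with Theorem \ref{thm-known}(3), proves \eqref{eq-main}.

\begin{proof}[Proof of Proposition \ref{prop-finite}]
To get \eqref{eq-finite}, substitute \eqref{eq-main} and the case $N=n$ of \eqref{eq-Wu-finite} into the first and last inequalities of Proposition \ref{prop-rank}.

For $m<N\leq n$, \eqref{eq-Wu-finite} and \eqref{eq-main} give
\[
|\mu^\pm_{m,N}|\leq\big((l+b)(b-1)+2l\big)m^2,\qquad|(N-m)\alpha^\pm_m|\leq(l+b)(b-1)m^2.
\]
This implies \eqref{eq-error} in that range. For $N\geq n$, use these bounds at $N=n$ in Proposition \ref{prop-rank}. The left side of \eqref{eq-error} is then at most
\[
\big(2(l+b)(b-1)+2l+b(b+1)\big)m^2\leq3b(l+b)m^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-error}, the difference between $\frac{\mu^\pm_{m,N}}{m(N-m)}$ and $\frac{\alpha^\pm_m}{m}$ tends to $0$ when $m/N\to0$. This completes (1). By Proposition \ref{prop-additive} and Fekete's lemma, $\alpha^\pm_m/m\to\alpha^\pm$. Since $\delta_m\geq m\delta$, part (2) follows.

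For (3), let $B$ be positive. Specialize $t$ to a real number greater than $1$, so that $z>0$. By \eqref{eq-Hecke}, all structure constants are then non-negative, and $h_{uv}$ occurs in $h_uh_v$. Moreover $h(B_{[m]})$ is a combination of the $h_u$, $u\in\mathcal R$, with positive coefficients. So $\pi h(B_{[m]})\pi$ is a non-negative combination of the $h_u$ in which every $u\in W\mathcal RW$ occurs. By Lemma \ref{lem-flows} and \eqref{eq-rho-min}, one of these has $\rho(u)=\delta_m(B)$. Lemma \ref{lem-permutation} now gives
\[
\tr\big(\pi h(B_{[m]})\pi\big)=\sum_rc_r\,x^{-r}(x^{-1}-x)^{n-r},\qquad c_r\geq0,\quad c_{\delta_m(B)}>0.
\]
The $r$-th summand has lowest term $c_rx^{-n}$. If it is non-zero, it has highest degree $n-2r$. So the sum has lowest degree $-n$ and highest degree at least $n-2\delta_m(B)$. A coefficient that is non-zero after specialization was non-zero before. By \eqref{eq-colored-poly},
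\begin{align*}
\alpha^-_m&\leq\min\deg_x\mathsf P(B^{(m)})\leq m(w-b),\\
\alpha^+_m&\geq\max\deg_x\mathsf P(B^{(m)})\geq m(w+b)-2\delta_m(B).
\end{align*}
Comparing with \eqref{eq-main}, we see that $\delta_m(\bar B)=0$ and that equality holds throughout. Equality in \eqref{eq-main-stable} follows from $\inf_m\delta_m/m=\delta$. Mirroring inverts $x$ and $q$ in $\mathsf P(B^{(m)})$, so the same comparison works for negative braids.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-positive}]
The formula in (1) is Theorem \ref{thm-main}(3). The matrices of a flow have row sums $m$, so $\rho$ vanishes only at $mI$. Part (2) holds because the linear program has a rational optimal point and can be solved in polynomial time \cite{Kha}.

For (3), the complex computing the homology of $(B')^{(k)}$ is homotopy equivalent to $T(B_{[mk]})Z$, with $Z$ as in Proposition \ref{prop-vanishing} for the color $mk$. So its Hochschild degrees lie between $\delta_{mk}(B)$ and $mkb$. Hence $k\,\mathsf b_k(B')\leq mkb-\delta_{mk}(B)=mk\,\mathsf b_{mk}(B)$.
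\end{proof}

\subsection{Proof of Proposition \ref{prop-generic}}

Call a subword $\sigma_i^f$ with $|f|\geq2$ a \emph{gate}.

\begin{lemma}\label{lem-gate}
At a gate, a flow can redistribute the $2m$ labels of the two strands in any way that gives $m$ to each.
\end{lemma}

\begin{proof}
Suppose $f\geq2$. Make no trades before the last two crossings. At the first of these, give the $m$ largest labels to the leftward strand. The leftward strand of the last crossing then arrives with the $m$ smallest labels, and may leave with any $m$ of the labels. The case $f\leq-2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-generic}]
By Lemma \ref{lem-gate}, $\delta_m(B(\mathbf f))$ takes a single value $d$ when all $|f_j|\geq2$. Let $c(\mathbf f)$ be the coefficient of $x^{n-2d}$ in $\tr(\pi h(B(\mathbf f)_{[m]})\pi)$. On the image of $\pi$, a cabled crossing is diagonalizable with the eigenvalues $\lambda_k=\pm q^{k(k+1)-m}$ of Remark \ref{rem-trefoil}. So
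\[
c(\mathbf f)=\sum_{\mathbf k\in\{0,\dots,m\}^r}c_{\mathbf k}\,\lambda_{k_1}^{f_1}\cdots\lambda_{k_r}^{f_r},
\]
with $c_{\mathbf k}\in\mathbb Q(q)$ independent of $\mathbf f$. By Theorem \ref{thm-main}(3), $c(2,\dots,2)\neq0$, so some $c_{\mathbf k}$ is non-zero. Outside finitely many affine hyperplanes, all $|f_j|\geq2$ and the non-zero summands have distinct degrees in $q$. Then $c(\mathbf f)\neq0$, and the upper bound in \eqref{eq-main} is attained.
\end{proof}

\section{Proof of the Theorem on Sharp Colors}\label{sec-colors}

We encode linear inequalities in a positive braid, in the spirit of the reduction of linear programs to multicommodity flows \cite{It}.

\subsection{The braid of a system of inequalities}

Consider unknowns $z_1,\dots,z_p\in\{0,\dots,m\}$ and a non-empty list of inequalities, each of one of the two types
\begin{equation}\label{eq-system}
\text{(I)}\quad\sum_{v\in J}z_v\geq cm,\qquad\qquad\text{(II)}\quad\sum_{v\in J}(m-z_v)\geq cm.
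\end{equation}
The sets $J\subset\{1,\dots,p\}$ and the positive integers $c$ do not depend on $m$. List those of type (I) first. Let $c_1,\dots,c_s$ be the successive values of $c$, let $C=\sum c_j$, and take $b=2p+2C$.

Call the first $p$ elements of $\{1,\dots,b\}$ \emph{low}, the next $p+C$ \emph{middle} and the last $C$ \emph{high}. Denote these classes by $\mathsf L<\mathsf M<\mathsf H$. A matrix of a flow has \emph{pattern} $\omega_1\cdots\omega_b$ if, for each $i$, all labels in position $i$ lie in the class $\omega_i$. We use the patterns
\begin{align*}
\omega^0&=\mathsf L^p\,\mathsf M^{p+C}\,\mathsf H^C,\\
\omega^1&=(\mathsf{ML})^p\ \mathsf H^{c_1}\mathsf M^{c_1}\cdots\mathsf H^{c_s}\mathsf M^{c_s},\\
\omega^2&=\mathsf M^{c_1}\mathsf H^{c_1}\cdots\mathsf M^{c_s}\mathsf H^{c_s}\ (\mathsf{ML})^p.
\end{align*}
Define the positive word $B=\beta_1\beta_2\beta_3\beta_4$ as follows.

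\begin{itemize}
\item $\beta_1$ rearranges $\omega^0$ into $\omega^1$, each crossing moving a strictly larger letter to the left of a smaller one.
\item At the start of $\beta_2$, name the first $2p$ strands $r_p',r_p,\dots,r_1',r_1$ from left to right, and call them \emph{registers}. The other $2C$ strands are \emph{probes}. The block $\mathsf H^{c_j}\mathsf M^{c_j}$ belongs to the $j$-th inequality. Its first $c_j$ probes are \emph{collectors} and the others are \emph{cleaners}.

The word $\beta_2$ begins with a gate $\sigma_i^2$ on each pair $r_v',r_v$. Then the probes, one at a time and starting with the leftmost, move left across $r_1,r_1',\dots,r_p,r_p'$. Each passage is a single crossing, except that a collector passes the \emph{tested} registers by gates $\sigma_i^3$. The tested registers are the $r_v$ with $v\in J$ for type (I), and the $r_v'$ with $v\in J$ for type (II). The word ends with a gate $\sigma_i^3$ on each pair $r_v',r_v$.
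\item $\beta_3$ sorts $\omega^2$ into $\omega^0$, each crossing moving a strictly smaller letter to the left of a larger one.
\item Call $i$ \emph{internal} if $i$ and $i+1$ lie in the same class. For each internal $i$ in turn, append $\sigma_i$ if positions $i$ and $i+1$ lie on different components of the closure of the word built so far. Then append $(\prod\sigma_i^2)^b$, the product being over internal $i$ in increasing order. The appended letters form $\beta_4$.
\end{itemize}

By the choice of $\beta_4$, the positions in each class lie on one component of the closure. The permutation of $B$ takes some low position to a middle one, because of the last gates of $\beta_2$. It takes some high position to a middle one, along a collector. So the closure is a knot.

\begin{proposition}\label{prop-encoding}
$\delta_m(B)=0$ if and only if \eqref{eq-system} has a solution in $\{0,\dots,m\}^p$.
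\end{proposition}

\begin{proof}
Given a solution, we build a flow. Make no trades in $\beta_1$. At the first gates of $\beta_2$, put $z_v$ middle labels on $r_v$ and $m-z_v$ on $r_v'$. For each inequality, the tested registers hold at least $cm$ middle labels. So each of the $c$ collectors can trade its $m$ high labels for middle ones at its gates. Each cleaner then trades its $m$ middle labels for $m$ of these high labels, which is allowed at single crossings. This restores the number of labels of each class on every register. The last gates of $\beta_2$ produce the pattern $\omega^2$. Make no trades in $\beta_3$ or at the single crossings of $\beta_4$. At each gate of $\beta_4$, put the $m$ larger labels on the right. In every class not yet sorted, a pass of $\prod\sigma_i^2$ moves all copies of the largest misplaced label to their position. So the flow ends at $mI$.

Conversely, consider an $m$-flow ending at $mI$. At each crossing of $\beta_1$, by induction, the leftward strand arrives with the $m$ largest of the $2m$ labels and must keep them. So $\beta_2$ starts with the pattern $\omega^1$. Since $\beta_4$ has only internal crossings, it starts with the pattern $\omega^0$. At each crossing of $\beta_3$, by backward induction, the leftward strand leaves with the $m$ smallest labels and must have arrived with them. So $\beta_2$ ends with the pattern $\omega^2$.

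We first follow the low labels. The registers $r_1,r_1',\dots,r_v,r_v'$ hold $vm$ of them before the first probe and after the last. Each probe starts with no low labels, so its passage lowers this count by the number it carries on leaving $r_v'$. That number must therefore be $0$, for every probe and every $v$. Let $z_v(\tau)$ be the number of labels on $r_v$ that are not low after $\tau$ probes have passed. At that time the pair $r_v',r_v$ holds exactly $m$ low labels, so $r_v'$ holds $m-z_v(\tau)$ labels that are not low. Since probes reach $r_v$ without low labels, $z_v(\tau)$ is non-decreasing in $\tau$.

Next we follow the high labels. Each collector loses $m$ of them in total, and each cleaner gains $m$. So the registers hold none before the collectors of a given inequality, and $cm$ at the time $\tau$ just after these collectors. A register cannot gain high labels at a single crossing with a probe. So these $cm$ labels lie on the tested registers, and $(z_v(\tau))_v$ satisfies the inequality.

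Let $\tau_0$ be the total number of probes belonging to inequalities of type (I). Each of these inequalities holds at some time $\tau\leq\tau_0$, and each inequality of type (II) at some time $\tau\geq\tau_0$. By monotonicity, $(z_v(\tau_0))_v$ satisfies all of them.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-colors} and Corollary \ref{cor-colors}}

\begin{proof}[Proof of Theorem \ref{thm-colors}]
By Proposition \ref{prop-additive} and \eqref{eq-main}, $\Sigma(B)$ is closed under addition.

A non-empty set $\Sigma$ of positive integers closed under addition has finitely many generators $k_1,\dots,k_r$. Take unknowns $y_i$ and $y_{ij}$ in $\{0,\dots,m\}$, for $1\leq i\leq r$ and $1\leq j\leq k_i$, and impose
\[
y_i+y_{ij}=m\quad\text{for all }i,j,\qquad\qquad\sum_{i,j}y_{ij}=m.
\]
These equations reduce to $m=\sum_ik_i(m-y_i)$, so they are solvable exactly when $m\in\Sigma$. An equation $\sum_{v\in J}z_v=m$ is equivalent to an inequality of type (I) with $c=1$ together with one of type (II) with $c=\#J-1$; the latter is omitted if $\#J=1$. By Proposition \ref{prop-encoding} and Corollary \ref{cor-positive}(1), the resulting braid has $\Sigma(B)=\Sigma$.
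\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-colors}]
Choose $B$ as above, with $\Sigma(B)$ the set of multiples of $k$. The connected sum of $r$ copies of this knot is a positive closed braid on $r(b-1)+1$ strands. After division by the value of the unknot, the colored polynomial is multiplicative under connected sum. So, by Theorem \ref{thm-main}(3), the connected sum has $\mathsf b_m=r(\mathsf b_m(B)-1)+1$. For $m=k$ this is the number of strands, which is therefore the braid index. For $m<k$ it is smaller by $r\delta_m(B)/m>r/k$. Take $r\geq kD$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FW} J. Franks, R. F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem{GM} J. Gonz\'alez-Meneses, P. M. G. Manch\'on, \emph{Closures of positive braids and the Morton-Franks-Williams inequality}, Topology Appl. \textbf{174} (2014), 14--24.

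\bibitem{HRW} M. Hogancamp, D. E. V. Rose, P. Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem{It} A. Itai, \emph{Two-commodity flow}, J. ACM \textbf{25} (1978), 596--611.

\bibitem{Ja} F. Jaeger, \emph{Circuit partitions and the homfly polynomial of closed braids}, Trans. Amer. Math. Soc. \textbf{323} (1991), 449--463.

\bibitem{Kha} L. G. Khachiyan, \emph{A polynomial algorithm in linear programming}, Dokl. Akad. Nauk SSSR \textbf{244} (1979), 1093--1096.

\bibitem{Kh} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

\bibitem{LR} C. Leverson, D. Rutherford, \emph{Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial}, arXiv:1802.10531.

\bibitem{LZ} X.-S. Lin, H. Zheng, \emph{On the Hecke algebras and the colored HOMFLY polynomial}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1--18.

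\bibitem{Mo} H. R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{MS} H. R. Morton, H. B. Short, \emph{The $2$-variable polynomial of cable knots}, Math. Proc. Cambridge Philos. Soc. \textbf{101} (1987), 267--278.

\bibitem{Ra} J. Rasmussen, \emph{Some differentials on Khovanov-Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem{RW} D. E. V. Rose, P. Wedrich, \emph{Deformations of colored $\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. \textbf{20} (2016), 3431--3517.

\bibitem{Ro} R. Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.

\bibitem{Ru} D. Rutherford, \emph{The Thurston-Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.

\bibitem{Si} S. Sivek, \emph{The contact homology of Legendrian knots with maximal Thurston-Bennequin invariant}, arXiv:1012.5038.

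\bibitem{Tr} M.-T. Q. Trinh, \emph{From the Hecke category to the unipotent locus}, arXiv:2106.07444.

\bibitem{Veen} R. van der Veen, \emph{The degree of the colored HOMFLY polynomial}, arXiv:1501.00123.

\bibitem{WW} B. Webster, G. Williamson, \emph{A geometric construction of colored HOMFLYPT homology}, arXiv:0905.0486.

\bibitem{We} P. Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, arXiv:1602.02769.

\bibitem{Wu-color} H. Wu, \emph{A colored $\mathfrak{sl}(N)$-homology for links in $S^3$}, arXiv:0907.0695.

\bibitem{Wu-MFW} H. Wu, \emph{Colored Morton-Franks-Williams inequalities}, arXiv:1102.0586.

\bibitem{XG} Y. Xiao, Y. Gong, \emph{Quivers and skein blocks for coloured HOMFLYPT invariants}, arXiv:2612.19759.

\end{thebibliography}

\end{document}
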